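\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\def\eps{\epsilon}

\begin{document}

\title{Parity Tensors and the Entanglement of Random Graph States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
The graph state of an $n$-vertex graph is the $2\times\cdots\times 2$
tensor that records the parity of the number of edges in every induced
subgraph. Its largest overlap with a product state defines its
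geometric entanglement. Ghosh, Hangleiter and Helsen proved that for a
random graph this entanglement is at least $n-O(\sqrt n\log n)$. Here we
determine it exactly. With high probability, the largest overlap is
attained by a product of Pauli eigenstates, and the entanglement is an
integer, equal to one of at most two explicit values of the form
$n-\sqrt{2n\log_2 3}+O(1)$. The same holds for random stabilizer
states. As a consequence, for almost every graph state, arbitrary
one-qubit measurements disentangle it no faster than Pauli measurements
do. One step of the proof resembles the method by which Brubaker and Vempala bounded
the norm of the $r$-parity tensor of a random graph.
\end{abstract}

\section{Introduction}

Almost every quantum state is far from all product states. For a unit
vector $\psi\in(\mathbb C^2)^{\otimes n}$, this is measured by the
\emph{geometric entanglement} \cite{WG03}
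\[
E_g(\psi)=-\log\ \max_{\|\phi_1\|=\cdots=\|\phi_n\|=1}
|\langle\psi,\phi_1\otimes\cdots\otimes\phi_n\rangle|^2 ,
\]
where, as throughout, $\log$ is to base $2$. The maximum is the square
of the spectral norm of $\psi$ as a tensor of order $n$. One always has
$E_g\le n$. Gross, Flammia and Eisert \cite{GFE09} showed that a
Haar-random state has $E_g\ge n-O(\log n)$, and deduced that it is too
entangled to be a resource for measurement-based computation.

The standard resources for such computation are not Haar-random. They
are the \emph{graph states} \cite{HEB04}
\[
\ket G=2^{-n/2}\sum_{S\subseteq[n]}(-1)^{e(S)}\ket S ,
\]
where $e(S)$ counts the edges of $G$ inside $S$. For these states $E_g$
coincides with the relative entropy of entanglement and the logarithmic
robustness \cite{HMMOV08}. It has been computed for structured families
\cite{MMV07,DZ25} and for small graphs \cite{Chen10}. What is its value
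for a typical graph? Ghosh, Hangleiter and Helsen \cite{GHH24} proved
that for $G=G_{n,1/2}$,
\[
E_g(G)\ge n-O(\sqrt n\log n)
\]
with high probability (whp). This is the best bound we know of, and it
is the one used in recent applications \cite{YYS26}. It leaves the order
of $n-E_g(G)$ undetermined.

An upper bound on $E_g$ comes from a finite search. The six eigenvectors
of the Pauli matrices, which we call \emph{Pauli states}, are
\[
(1,0),\quad(0,1),\quad(1,\pm1)/\sqrt2,\quad(1,\pm i)/\sqrt2 .
\]
The largest squared overlap of $\ket G$ with a product of Pauli states
is $2^{\lambda(G)-n}$ for an integer $\lambda(G)$, so
$E_g(G)\le n-\lambda(G)$. This integer is the size of the largest
independent set that local complementations can create in $G$
\cite{DP04}; see \cite{GPS26} for complexity questions about such
searches. Work of Ascoli et al.\ on vertex-minors \cite{AFFMP26} shows
that $\lambda(G_{n,1/2})$ has order $\sqrt n$. In general the finite
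search does not find the optimum. For the five-cycle, for instance,
$E_g$ is about $2.93$ \cite{Chen10}.

Our starting point is that $\ket G$ collects all the \emph{$r$-parity
tensors} $A_r$ of the graph. These were introduced for the planted
clique problem by Frieze and Kannan \cite{FK08} for $r=3$, and studied
for all $r$ by Brubaker and Vempala \cite{BV09}. Indeed,
\[
2^{n/2}\Big\langle G,\ \bigotimes_j(1,x_j)\Big\rangle
=\sum_{r=0}^n\frac{(-1)^{\binom r2}}{r!}A_r(x,\ldots,x).
\]
Brubaker and Vempala showed that $\|A_r\|=\tilde O(\sqrt n)$ for each
fixed $r$. They first replace arbitrary vectors by vectors that are
constant on their supports. They then write the form as an outer sum of
inner forms that are independent of one another. It is so unlikely for
many inner forms to be large that one can afford a union bound over all
the inner vectors.

Here we bound the whole series, with the Pauli
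states in a role like that of the flat vectors. It turns out that for a random
graph the reduction to flat vectors loses nothing at all.

\begin{theorem}\label{thm:main}
For $G=G_{n,1/2}$, whp a product of Pauli states is a closest product
state to $\ket G$. That is,
\[
E_g(G)=n-\lambda(G).
\]
\end{theorem}

The difficulty is that $2^n$ entries depend on only $\binom n2$ random
bits, and the overlap with a fixed product state has a heavy tail. It
can exceed its mean square by a factor $2^k$ with probability about
$2^{-k^2/2}$. An accurate net of product states has $n^{\Theta(n)}$
points, so a direct union bound stops at $k$ of order at least
$\sqrt{n\log n}$. We show that the heavy tail is caused by the Pauli
states alone, and that their neighborhoods add nothing to it.

It remains to find $\lambda(G)$. Like the clique number \cite{BE76}, it
is concentrated on two points. Let $k_*$ be the positive root of
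$k(k+1)/2=n\log3$, that is,
\[
k_*=\sqrt{2n\log 3+1/4}-1/2=(1.780\ldots+o(1))\sqrt n .
\]

\begin{theorem}\label{thm:pauli}
For every fixed $\eps>0$ and $G=G_{n,1/2}$, whp
$\lfloor k_*-\eps\rfloor\le\lambda(G)\le\lfloor k_*+\eps\rfloor$.
\end{theorem}

Both theorems also hold for a uniformly random stabilizer state.
Together they give the value of $E_g(G)$ up to a choice between two
integers, and there is only one candidate unless $k_*$ is close to an
integer. They also determine the \emph{persistency} \cite{BR01}. This is
the least number of one-qubit projective measurements, on distinct
qubits and in adaptively chosen bases, that is sure to leave a product
state.

\begin{corollary}\label{cor:persist}
For $G=G_{n,1/2}$, whp the geometric entanglement and the persistency of
$\ket G$ are equal, and their common value is $n-\sqrt{2n\log3}+O(1)$.
The persistency is achieved by non-adaptive Pauli measurements.
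\end{corollary}

\subsection{Overview of analysis}
In Section \ref{sec:stab} we pass to random stabilizer states, whose law
is the same in every Pauli basis. In Section \ref{sec:disc} we describe
a product state by its \emph{tilt}, the total squared distance of its
factors from the Pauli states. In Section \ref{sec:conc} we show that
the tail of the overlap becomes lighter as the tilt grows. Moments of
stabilizer states are sums over self-dual codes, as in Gross, Nezami and
Walter \cite{GNW21}, and such moments also underlie \cite{GHH24}. The
gain from the tilt is the new ingredient there.

Section \ref{sec:norm} treats Pauli states as a warm-up and then proves
that a closest product state has tilt $o(\sqrt n/\log n)$. The tail
bound is not enough for this, because a small tilt can be spread over
all $n$ qubits in exponentially many ways. Our way around this resembles a step
in \cite{BV09}. We sum over the slightly tilted qubits on the outside,
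show that few inner terms are large (Lemma \ref{lem:heavy}), and round
all those qubits at once. Measuring ``few'' by dimension is a device
from the list decoding of random linear codes \cite{ZP81}.

In Section \ref{sec:exact} we show that a state of such small tilt
cannot beat the best product of Pauli states.

\section{Preliminaries}

All asymptotics are as $n\to\infty$, and $n$ is assumed large. We
identify a vector $x\in\F^n$ with its support and write $|x|$ for its
weight.

\subsection{Sufficiency of stabilizer states}\label{sec:stab}
We use the following standard facts \cite{AG04,DD03,HEB04}.
\begin{enumerate}
\item[(S1)] A stabilizer state $\psi$ is the common $+1$ eigenvector of a
group of $2^n$ commuting Pauli operators. Modulo phases, the group is a
Lagrangian subspace $L$ of the symplectic space $\F^{2n}$. There are
$\prod_{i=1}^n(2^i+1)$ Lagrangians. Each belongs to $2^n$ states, which
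differ by Pauli operators. Clifford unitaries permute the stabilizer
states.
\item[(S2)] For $b\in\{X,Y,Z\}^n$, let $\Lambda_b$ be the Lagrangian
spanned by the one-qubit operators $b_1,\ldots,b_n$, and put
$k_b=\dim(L\cap\Lambda_b)$. Label the product eigenbasis of $b$ by
$\F^n$. In this basis $\psi$ is supported on an affine subspace $\cA_b$
of codimension $k_b$, where its entries have modulus $2^{(k_b-n)/2}$.
The stabilizing operators translate the labels by exactly the vectors of
$\cC_b=\cA_b+\cA_b$. In particular $\lambda(\psi)=\max_bk_b$.
\item[(S3)] Projecting some qubits of a stabilizer state onto Pauli
states leaves a multiple of a stabilizer state. Each qubit of a
stabilizer state is either in a Pauli state or maximally mixed.
\end{enumerate}

From now on $\psi$ is a uniformly random stabilizer state. We prove
Theorems \ref{thm:main} and \ref{thm:pauli} for $\psi$, which is enough
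by the next lemma.

\begin{lemma}\label{lem:transfer}
Any property of the pair $(E_g,\lambda)$ that holds whp for $\psi$ holds
whp for $\ket{G_{n,1/2}}$.
\end{lemma}
\begin{proof}
The Lagrangians with $k_{Z\ldots Z}=0$ are the spaces $\{(x,Ax)\}$ with
$A$ symmetric. They form a fraction $\prod_{i\le n}(1+2^{-i})^{-1}>0.4$
of all Lagrangians. Conditioned on this event, $A$ is uniform. One-qubit
Clifford gates clear the diagonal of $A$ and correct the signs. This
turns $\psi$ into the graph state with adjacency matrix given by the
off-diagonal part of $A$, and it preserves $E_g$ and $\lambda$.
\end{proof}

Let $c_r=\prod_{i=1}^r(1-2^{-i})^{-1}<4$. The number of $r$-dimensional
subspaces of $\F^N$ is $c_r2^{r(N-r)}\prod_{i=N-r+1}^N(1-2^{-i})$. A
Lagrangian with $k_b=k$ is specified by $K=L\cap\Lambda_b$ together with
one of the $2^{(n-k)(n-k+1)/2}$ Lagrangians of $K^\perp/K$ transversal
to $\Lambda_b/K$. Hence
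\begin{equation}\label{eq:law}
\Pr[k_b=k]=c_k2^{-k(k+1)/2}\prod_{i=n-k+1}^n(1-2^{-i})
\prod_{i=1}^n(1+2^{-i})^{-1}\le4\cdot2^{-k(k+1)/2}.
\end{equation}
Given $k_b=k$, the set $\cA_b$ is uniform among affine subspaces of
codimension $k$, since invertible affine maps of the labels are Clifford
unitaries.

We normalize overlaps by setting
\[
F(\phi)=2^{n/2}\langle\psi,\phi\rangle,\qquad M=\max_\phi|F(\phi)|,
\]
where $F$ is linear in $\phi$ and the maximum is over unit product
vectors. Thus $E_g(\psi)=n-\log M^2$ and $M^2\ge2^\lambda$. Our goal is
the reverse inequality.

\subsection{Discretization}\label{sec:disc}
For each Pauli state $s$, fix a one-qubit Clifford unitary $C_s$ taking
$\ket0$ to $s$. Every Bloch vector has a coordinate of absolute value at
least $1/\sqrt3$. So, up to phase, each factor of a product state can be
written as
\[
\phi_j=C_{s_j}\big(\cos\theta_j\ket0+e^{i\omega_j}\sin\theta_j\ket1\big),
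\qquad 0\le\theta_j\le\pi/4,\quad\cos2\theta_j\ge1/\sqrt3,
\]
with $\omega_j=0$ if $\theta_j=0$. We regard such a description as part
of the data of a product state.

\begin{definition}[Frame and tilt]
The \emph{frame} of $\phi$ is $(s_1,\ldots,s_n)$. It determines a Pauli
basis $b$, labelled so that $0$ corresponds to the frame. We write
$\phi(x)$ for the coordinates of $\phi$ in this basis, and $\phi_U$ for
the product of the factors in $U\subseteq[n]$. The \emph{tilt} of $\phi$
on $U$ is $W_U(\phi)=\sum_{j\in U}\sin^2\theta_j$, and
$W(\phi)=W_{[n]}(\phi)$.
\end{definition}

Let $\cN$ be the set of descriptions with all $\theta_j\in n^{-2}\mathbb Z$
and all $\omega_j\in\frac\pi2n^{-2}\mathbb Z$ modulo $2\pi$. Then
$|\cN|\le(24n^4)^n$. Rounding down moves each factor by at most
$3n^{-2}$. By multilinearity, it changes $F$ by at most $3M/n$, and it
changes $W$ by at most $1$. A one-qubit Clifford unitary fixing $\ket0$
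adds a multiple of $\pi/2$ to $\omega_j$. Therefore Pauli operators
permute $\cN$, up to phases, and preserve the angles $\theta_j$.

We need two deterministic estimates for the expansion of $F(\phi)$ in
the frame of $\phi$. The first says that terms of degree much larger
than the tilt are negligible.

\begin{lemma}\label{lem:levels}
Let $\phi$ be a product state and $U\subseteq[n]$. Put
$\tau=\sum_{j\in U}\tan^2\theta_j\le2W_U(\phi)$ and
$\pi_U=\prod_{j\in U}\cos\theta_j$. Let $F_r$ be the contribution to
$F(\phi)$ of the labels $x$ with $|x\cap U|=r$. If $r_0\ge2$ and
$\tau\le r_0/12$, then
\[
\sum_{r\ge r_0}|F_r|\le12\,\tau\,2^{-r_0}\pi_UM .
\]
\end{lemma}
\begin{proof}
We may assume $\tau>0$. The polynomial $\sum_rz^rF_r$ is the value of
$F$ on the product vector obtained by multiplying each $\sin\theta_j$,
$j\in U$, by $z$. Its modulus is therefore at most
$\pi_UM\exp(|z|^2\tau/2)$. Cauchy's estimate on the circle
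$|z|^2=r/\tau$ gives $|F_r|\le\pi_UM(e\tau/r)^{r/2}$. For $r\ge r_0$ we
have $e\tau/r\le1/4$, so $(e\tau/r)^{r/2}\le(e\tau/2)2^{2-r}$. Now sum
over $r$.
\end{proof}

\begin{lemma}\label{lem:affine}
If $Y\subseteq\F^U$ is an affine subspace of dimension $D$, there is a
set $I\subseteq U$ of size $D$ with
\[
\sum_{y\in Y}|\phi_U(y)|\le\prod_{j\in I}(\cos\theta_j+\sin\theta_j)
\prod_{j\in U\setminus I}\cos\theta_j .
\]
\end{lemma}
\begin{proof}
Choose $I$ so that $Y$ projects bijectively onto $\F^I$, and use
$\sin\theta_j\le\cos\theta_j$ outside $I$.
\end{proof}

\subsection{A concentration bound}\label{sec:conc}
The next lemma is our tail estimate for a single product state. For an
untilted state, the probability in part (b) would be close to $3^{-n}$.

\begin{lemma}\label{lem:tail}
Let $\phi$ be a fixed product state.
\begin{enumerate}
\item[(a)] If $W(\phi)\ge\sqrt n\log^{10}n$, then
$\Pr[\,|F(\phi)|^2\ge2^{\sqrt n}\,]\le2^{-(n\log^2n)/2}$.
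\item[(b)] If $W(\phi)\ge n^{0.43}$, then
$\Pr[\,|F(\phi)|^2\ge2^{k_*-n^{0.41}}\,]\le3^{-n}\exp(-n^{0.92}/2)$.
\end{enumerate}
\end{lemma}

The proof rests on two claims, which we verify afterwards. A code
$C\subseteq\F^{2t}$ is self-orthogonal if $C\subseteq C^\perp$, and
self-dual if $C=C^\perp$. Every self-dual code contains the all-ones
word $\one$. If $C\ni\one$ is self-orthogonal of dimension $t-d$, then
$C^\perp/C$ is a symplectic space of dimension $2d$. The number of
self-dual codes containing $C$ is therefore
\begin{equation}\label{eq:count}
\prod_{i=1}^d(2^i+1)\in\big[\,2^{d(d+1)/2},\ 2.4\cdot2^{d(d+1)/2}\,\big].
\end{equation}

\begin{claim}\label{clm:moment}
For any vectors $\phi^{(1)},\ldots,\phi^{(t)}$, written in a fixed Pauli
basis,
\[
\E\prod_{i=1}^t|F(\phi^{(i)})|^2\le14\sum_T\sum_X\prod_{i=1}^t
|\phi^{(i)}(x_{2i-1})\,\phi^{(i)}(x_{2i})| .
\]
Here $T$ runs over self-dual codes of length $2t$, and $X$ runs over
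$2t\times n$ matrices with rows $x_1,\ldots,x_{2t}$ and all columns in
$T$.
\end{claim}

For a code $C$ of length $2t$ and $\theta\in[0,\pi/4]$, define
\[
g_C(\theta)=\sum_{c\in C}(\cos\theta)^{2t-|c|}(\sin\theta)^{|c|}.
\]

\begin{claim}\label{clm:enum}
\begin{enumerate}
\item[(i)] If $C$ is self-orthogonal of dimension $t-d$, then
$g_C(\theta)\le(\cos\theta)^{2d}$.
\item[(ii)] If $T$ is self-dual and $\theta'\in[0,\pi/4]$ satisfies
$\sin2\theta'=\prod_{j\in J}\cos2\theta_j$, then
$\prod_{j\in J}g_T(\theta_j)\le g_T(\theta')$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $t\ge\sqrt n$ be an integer. In the frame of $\phi$, the sum over
$X$ in Claim \ref{clm:moment} factors over the columns, so
\[
\E|F(\phi)|^{2t}\le14\sum_T\prod_{j=1}^ng_T(\theta_j).
\]

We first replace the given angles by small ones. Put $\kappa=\log^{-3}n$.
Split the qubits greedily into groups, closing a group as soon as its
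product of $\cos2\theta_j$ is at most $\kappa$. Let $N$ be the number of
closed groups. Every group, including the possibly unclosed last one,
has product greater than $\kappa/2$. Since
$\cos2\theta\le\exp(-2\sin^2\theta)$, every group has tilt at most
$\frac12\ln(2/\kappa)$. Hence $N\ge2W(\phi)/\ln(2/\kappa)-1$, and
\[
\kappa^2N/16\ge\Delta,\qquad\mbox{where }\Delta=W(\phi)/\log^7n-1 .
\]
Apply Claim \ref{clm:enum}(ii) to each closed group, and use $g_T\le1$
for the remaining qubits. This gives
$\prod_jg_T(\theta_j)\le\prod_{i=1}^Ng_T(\theta_i')$, where the angles
$\theta_i'$ do not depend on $T$ and $\kappa/2<\sin2\theta_i'\le\kappa$.

Now expand this product as a sum over words $c_1,\ldots,c_N$, and sum
over $T$ first. Only sequences for which all the codes
$C_i=\langle\one,c_1,\ldots,c_i\rangle$ are self-orthogonal contribute.
Suppose that the dimension rises at $\rho$ of the steps, and put
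$d=t-1-\rho$, so that $\dim C_N=t-d$. We have the following bounds.
\begin{itemize}
\item There are at most $N^\rho\le\exp(\kappa t\rho)$ choices for the
rising steps.
\item At a rising step, the total weight of all words is
$(1+\sin2\theta_i')^t\le\exp(\kappa t)$.
\item At any other step, the total weight of the available words is
$g_{C_{i-1}}(\theta_i')$. By Claim \ref{clm:enum}(i) and
$\sin\theta_i'\ge\kappa/4$, this is at most $\exp(-\kappa^2d/16)$.
\item By (\ref{eq:count}), at most $2.4\cdot2^{d(d+1)/2}$ codes $T$
contain $C_N$.
\end{itemize}
Since $\kappa^2d(N-\rho)/16\ge\Delta d-\kappa t\rho$, we obtain
\begin{equation}\label{eq:master}
\E|F(\phi)|^{2t}\le34\sum_{\rho+d=t-1}2^{d(d+1)/2}
\exp(3\kappa t\rho-\Delta d).
\end{equation}

For (a), take $t=\lceil\sqrt n\log^2n\rceil$. Then $\Delta\ge t$, so
(\ref{eq:master}) is at most $34t\exp(3\kappa t^2)=2^{O(n\log n)}$.
Markov's inequality divides this by $2^{t\sqrt n}\ge2^{n\log^2n}$.

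For (b), take $t=\lceil k_*\rceil$. We have $\Delta\ge n^{0.42}$ and
$d(d+1)/2\le t^2/2-\rho t/2$. So each term of (\ref{eq:master}) is at
most
\[
2^{t^2/2}\exp(-\rho t/4-\Delta d)\le2^{t^2/2}\exp(-(t-1)n^{0.42})
\le2^{t^2/2}\exp(-n^{0.92}).
\]
Finally,
$t^2/2-t(k_*-n^{0.41})=-n\log3+O(n^{0.91})$, and Markov's inequality
gives (b).
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:moment}]
Expand the left side as a sum over $X$. The coefficient of $X$ is
$2^{nt}$ times the expectation of a product of the entries
$\psi(x_1),\ldots,\psi(x_{2t})$, half of them conjugated. The law of
$\psi$ is invariant under multiplying its entries by $(-1)^{x_j}$ or by
$(-1)^{x_jx_l}$. So the coefficient vanishes unless the columns of $X$
have even weight and are pairwise orthogonal.

In that case the columns and $\one$ span a self-orthogonal code, of
dimension $t-d$ say. Then $t-d$ of the rows are affinely independent. A
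uniform affine subspace of codimension $k$ contains them all with
probability at most $2^{-k(t-d)}$. By (S2) and (\ref{eq:law}), the
coefficient has modulus at most
\[
\sum_k4\cdot2^{-k(k+1)/2}\,2^{kt}\,2^{-k(t-d)}
\le4\cdot2^{d(d-1)/2}\sum_{m\in\mathbb Z}2^{-m(m+1)/2}
\le14\cdot2^{d(d-1)/2}.
\]
By (\ref{eq:count}), this is at most $14$ times the number of self-dual
codes containing the columns of $X$.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:enum}]
(i) Let $I$ be an information set of $C$, that is, a set of coordinates
onto which $C$ projects bijectively. A word of $C$ supported in $I$ is
orthogonal to all of $\F^I$, and so is zero. Hence there is a second
information set $I'$ disjoint from $I$. With $y=\tan\theta\le1$, the
Cauchy--Schwarz inequality gives
\[
\sum_{c\in C}y^{|c|}\le\sum_{c\in C}y^{|c\cap I|}y^{|c\cap I'|}
\le(1+y^2)^{t-d}.
\]
Multiply by $(\cos\theta)^{2t}$.

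(ii) By the argument just given, after reordering coordinates we have
$T=\{(u,Ou):u\in\F^t\}$ with $O$ invertible. Let $\mu_\theta$ be the law
of $t$ independent bits of mean $\sin^2\theta$. Then
\[
g_T(\theta)=\sum_u\sqrt{\mu_\theta(u)\mu_\theta(Ou)} .
\]
If $\cos2\theta=\cos2\theta_1\cos2\theta_2$, then $\mu_\theta$ is the
convolution of $\mu_{\theta_1}$ and $\mu_{\theta_2}$. By Cauchy--Schwarz
and the linearity of $O$,
\[
\sum_{u_1+u_2=u}\sqrt{\mu_{\theta_1}(u_1)\mu_{\theta_2}(u_2)}
\sqrt{\mu_{\theta_1}(Ou_1)\mu_{\theta_2}(Ou_2)}
\le\sqrt{\mu_\theta(u)\mu_\theta(Ou)} .
\]
Summing over $u$ gives $g_T(\theta_1)g_T(\theta_2)\le g_T(\theta)$. By
induction, $\prod_{j\in J}g_T(\theta_j)\le g_T(\pi/4-\theta')$. The
MacWilliams identity \cite{MS77} says that the weight enumerator of a
self-dual code is unchanged by
$(x,y)\mapsto((x+y)/\sqrt2,(x-y)/\sqrt2)$. In our notation this reads
$g_T(\pi/4-\theta')=g_T(\theta')$.
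\end{proof}

\section{A bound on the tilt of the closest product state}\label{sec:norm}
We begin with untilted states, where only linear algebra is involved,
and then turn to arbitrary ones. For the rest of the paper, put
\[
w=\lfloor n^{0.45}\rfloor,\qquad h=2w\log(n+1)=o(\sqrt n).
\]

\subsection{Warm-up: products of Pauli states}
The following lemma bounds $k_b$. It also shows that when $k_b$ is
nearly as large as possible, the support of $\psi$ contains few nearby
points.

\begin{lemma}\label{lem:first}
Whp, the following holds for every $b$ and every $D\ge0$. If $\cC_b$
contains $D$ linearly independent words of weight at most $2w$, then
\[
\frac{k_b(k_b+1)}2+D(k_b-h)\le n\log3+3\log n .
\]
In particular, $\lambda\le k_*+o(1)$.
\end{lemma}
\begin{proof}
There are at most $2^{hD}$ choices for the words. Given $k_b=k$, they
all lie in $\cC_b$ with probability at most $2^{-kD}$. By
(\ref{eq:law}), a pair $(k,D)$ violating the inequality therefore occurs
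for a given $b$ with probability at most $4\cdot3^{-n}n^{-3}$. Sum over
$b$ and over $k,D\le n$.
\end{proof}

The matching lower bound is a second moment calculation, which we give
in the appendix.

\begin{lemma}\label{lem:second}
For every fixed $\eps>0$, whp $\lambda\ge\lfloor k_*-\eps\rfloor$.
\end{lemma}

Lemmas \ref{lem:transfer}, \ref{lem:first} and \ref{lem:second} prove
Theorem \ref{thm:pauli}.

\subsection{General product states}
The main work in Theorem \ref{thm:main} is the following lemma.

\begin{lemma}\label{lem:tilt}
Whp, every product state $\phi$ with $|F(\phi)|=M$ has
$W(\phi)\le2n^{0.43}$.
\end{lemma}

For $U\subseteq[n]$ and $y\in\F^U$, let $\phi^y$ be the product state
obtained from $\phi$ by replacing the factors in $U$ by the basis
vectors labelled $y$ in the frame of $\phi$. Then
\begin{equation}\label{eq:outer}
F(\phi)=\sum_{y\in\F^U}\phi_U(y)F(\phi^y).
\end{equation}
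This is our analogue of the outer sum in \cite{BV09}. Call $y$
\emph{heavy} for $(\phi,U)$ if $|y|\le w$ and
$|F(\phi^y)|^2\ge2^{\sqrt n}$. Inner terms with affinely independent
labels behave like independent variables, and this limits the heavy
labels for all inner vectors at once.

\begin{lemma}\label{lem:heavy}
Whp, for every $\phi\in\cN$ and every $U\subseteq[n]$, the heavy labels
lie in an affine subspace of dimension at most $20\sqrt n\log n$.
\end{lemma}
\begin{proof}
Let $t=\lceil20\sqrt n\log n\rceil$. Fix $\phi$, $U$ and affinely
independent $y_1,\ldots,y_t$ of weight at most $w$. Apply Claim
\ref{clm:moment} to the states $\phi^{y_i}$. In a nonzero term, rows
$2i-1$ and $2i$ of $X$ both equal $y_i$ on $U$. By affine independence,
the columns in $U$ and the word $\one$ span the code
$P=\{c:c_{2i-1}=c_{2i}\mbox{ for all }i\}$, which has dimension $t$. So
only $T=P$ contributes, and then $x_{2i-1}=x_{2i}$ for all $i$. Hence
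\[
\E\prod_{i=1}^t|F(\phi^{y_i})|^2\le14\prod_{i=1}^t\|\phi^{y_i}\|^2=14,
\]
and all the $y_i$ are heavy with probability at most
$14\cdot2^{-t\sqrt n}$. There are at most $n^{5n}$ choices for
$(\phi,U)$ and at most $2^{ht}\le2^{t\sqrt n/2}$ choices for the $y_i$.
The union bound is $O(n^{-5n})$.
\end{proof}

Once most qubits are rounded, the union bound is over Pauli bases and
little else. We record this as a claim and prove it after the lemma.

\begin{claim}\label{clm:sparse}
Whp, every $\phi\in\cN$ with at most $n^{0.71}$ nonzero angles and
$|F(\phi)|^2\ge2^{k_*-n^{0.41}}$ has $W(\phi)<n^{0.43}$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Assume the conclusions of Lemmas \ref{lem:second} and \ref{lem:heavy}
and of Claim \ref{clm:sparse}. In particular, $M^2\ge2^{k_*-2}$. By
Lemma \ref{lem:tail}(a) and a union bound over $\cN$, we may also assume
that every $\phi\in\cN$ with $|F(\phi)|^2\ge2^{\sqrt n}$ has tilt less
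than $\sqrt n\log^{10}n$.

Round a maximizer to a point $\phi\in\cN$. Then $|F(\phi)|\ge(1-3/n)M$,
and so $W(\phi)<\sqrt n\log^{10}n$. Put $\eta=n^{-0.1}$, and call qubit
$j$ \emph{small} if $\sin\theta_j\le\eta$. At most
$\eta^{-2}\sqrt n\log^{10}n\le n^{0.71}$ qubits are not small.

If the small qubits have total tilt at most $n^{0.43}$, let $U$ consist
of all of them. Otherwise, let $U$ be a set of small qubits with
$n^{0.43}\le W_U(\phi)\le n^{0.43}+1$. We split the sum (\ref{eq:outer})
into three parts.
\begin{itemize}
\item The labels with $|y|>w$ contribute $o(M)$, by Lemma
\ref{lem:levels}.
\item The other labels that are not heavy contribute at most
$(n+1)^w2^{\sqrt n/2}$. This is $o(M)$, because $k_*\ge1.7\sqrt n$.
\item The heavy labels lie in an affine subspace of dimension
$D\le20\sqrt n\log n$. By Lemma \ref{lem:affine}, they contribute at
most
\[
\exp(-W_U(\phi)/2)\,(1+2\eta)^D\,\max_y|F(\phi^y)| .
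\]
\end{itemize}
It follows that
\begin{equation}\label{eq:round}
M/2\le\exp\big(-W_U(\phi)/2+O(n^{0.4}\log n)\big)\max_y|F(\phi^y)| .
\end{equation}
Since $|F(\phi^y)|\le M$, this forces $W_U(\phi)=O(n^{0.4}\log n)$. So
the second choice of $U$ cannot occur, and $U$ is the set of all small
qubits.

By (\ref{eq:round}) again, some $y$ has
$|F(\phi^y)|^2\ge2^{k_*-n^{0.41}}$. The state $\phi^y$ lies in $\cN$,
with angle zero on $U$ and the angles of $\phi$ elsewhere. Claim
\ref{clm:sparse} gives $W_{[n]\setminus U}(\phi)<n^{0.43}$. Adding
$W_U(\phi)$ and undoing the rounding proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim \ref{clm:sparse}]
Call a point of $\cN$ bad if it violates the claim. The number of points
with at most $n^{0.71}$ nonzero angles is $6^n\exp(O(n^{0.71}\log n))$.
By Lemma \ref{lem:tail}(b), the expected number of bad points is at most
$2^n\exp(-n^{0.92}/3)$. So whp there are fewer than $2^{n-k_*-1}$ of
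them.

On the other hand, suppose that $\phi$ is bad, and let $b$ be its basis.
Each Pauli operator stabilizing $\psi$ maps $\phi$ to a point of $\cN$
with the same angles and the same value of $|F|$. By (S2), these images
have $|\cC_b|=2^{n-k_b}$ different frames. By Lemma \ref{lem:first}, whp
$k_b\le k_*+1$ for all $b$. Thus whp a single bad point would produce at
least $2^{n-k_*-1}$ of them, and so there is none.
\end{proof}

\section{Identifying the closest product state}\label{sec:exact}
We now show that a maximizer of small tilt does no better than a product
of Pauli states. Such a state sees only the points of $\cA_b$ near its
frame. Each dimension spanned by these points can increase $|F|^2$ by a
factor of at most $1+\sqrt{2/3}$, which is less than $2$. By Lemma
\ref{lem:first}, each dimension also lowers the possible value of $k_b$
by nearly $1$. So there can be only boundedly many dimensions.

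Throughout this section we assume the conclusions of Lemmas
\ref{lem:first}, \ref{lem:second} (with $\eps=0.1$) and \ref{lem:tilt}.
No further randomness is used. Fix a maximizer $\phi$, work in its
frame, and write $\cA=\cA_b$ and $k=k_b$. Let $Y$ be the affine span of
the points of $\cA$ of weight at most $w$.

\begin{lemma}\label{lem:local}
The set $Y$ is nonempty, and its dimension $D$ satisfies $D\le9$ and
$k+D\le\lambda+1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:tilt} and \ref{lem:levels}, the labels of weight more
than $w$ contribute $o(M)$ to $F(\phi)$. Therefore
\begin{equation}\label{eq:near}
(1-o(1))M\le2^{k/2}\sum_{x\in\cA,\ |x|\le w}|\phi(x)| .
\end{equation}
In particular $Y$ is nonempty. The sum is at most $(n+1)^w$, and
$M^2\ge2^\lambda\ge2^{k_*-1.1}$. So $k\ge k_*-o(\sqrt n)$.

The linear space $Y+Y\subseteq\cC_b$ is spanned by words of weight at
most $2w$. Lemma \ref{lem:first} gives $k\le k_*+o(1)$ and
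\[
D(k-h)\le(k_*-k)\frac{k_*+k+1}2+3\log n .
\]
Dividing by $k-h=(1-o(1))k_*$, we get
\begin{equation}\label{eq:D}
D\le(1+o(1))(k_*-k)+o(1).
\end{equation}

Next we bound (\ref{eq:near}) by Lemma \ref{lem:affine}. We have
$(\cos\theta_j+\sin\theta_j)^2=1+\sin2\theta_j\le1+\sqrt{2/3}<2^{0.87}$,
so
\[
k_*-1.1\le\log M^2\le k+0.87D+o(1).
\]
Together with (\ref{eq:D}), this gives $k_*-k\le9$. Then (\ref{eq:D})
gives $D\le9$ and $k+D\le k_*+o(1)$. As $k+D$ is an integer,
\[
k+D\le\lfloor k_*+0.1\rfloor\le\lfloor k_*-0.1\rfloor+1\le\lambda+1 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first isolate the qubits on which nearby points of $\cA$ are
supported. Put $r_0=\lfloor w/11\rfloor$ and start with $B=\emptyset$.
As long as some $x\in\cA$ has $1\le|x\setminus B|<r_0$, add $x$ to $B$.
The points added are linearly independent, since each has a new
coordinate. The $i$th has weight at most $ir_0$, so it lies in $Y$ if
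$i\le11$. But $Y$ contains at most $D+1\le10$ linearly independent
points. The process therefore stops with $|B|\le10r_0\le w$.

Let $U=[n]\setminus B$. Every $x\in\cA$ now has either $x\cap U=\emptyset$
or $|x\cap U|\ge r_0$. In the notation of Lemma \ref{lem:levels},
\[
F(\phi)=F_0+\sum_{r\ge r_0}F_r,\qquad F_0=\pi_UF(\phi^0),
\]
where $\phi^0$ agrees with $\phi$ on $B$ and with the frame on $U$.

We claim that $|F(\phi^0)|^2\le2^\lambda$. The points of $\cA$ contained
in $B$ form an affine subspace $Y'\subseteq Y$. If $Y'$ is empty, then
$F(\phi^0)=0$. Otherwise let $D'\le D$ be its dimension. By (S2) and
(S3), projecting the qubits in $U$ onto the frame leaves
$2^{(k+D'-n)/2}\chi$, where $\chi$ is a stabilizer state on $B$. Hence
\[
|F(\phi^0)|^2=2^{k+D'}|\langle\chi,\phi_B\rangle|^2 .
\]
If $\chi$ is a product of Pauli states, then so is the tensor product of
$\chi$ with the frame on $U$. The value of $|F|^2$ there is $2^{k+D'}$,
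so $k+D'\le\lambda$. If not, then by (S3) some qubit of $\chi$ is
maximally mixed, so $|\langle\chi,\phi_B\rangle|^2\le1/2$. In this case
we use $k+D'\le\lambda+1$ from Lemma \ref{lem:local}. The claim follows
in both cases.

By Lemma \ref{lem:tilt}, $\tau\le4n^{0.43}\le r_0/12$. Lemma
\ref{lem:levels} now gives
\[
M\le\pi_U\big(2^{\lambda/2}+12\,\tau\,2^{-r_0}M\big).
\]
On the other hand, since $\tau\le r_0$ and $r_0$ is large,
\[
\frac1{\pi_U}\ge\sqrt{1+\tau}=1+\frac{\tau}{1+\sqrt{1+\tau}}
\ge1+12\,\tau\,2^{-r_0}.
\]
Combining the last two displays yields $M\le2^{\lambda/2}$. So
$E_g(\psi)=n-\lambda(\psi)$ whp, and Lemma \ref{lem:transfer} transfers
this to graph states.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:persist}]
Suppose that $m$ measurements always leave a product state. Some
sequence of outcomes has probability at least $2^{-m}$, and this
probability is the squared overlap of $\ket G$ with the resulting
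product state. So $m\ge E_g(G)$.

Conversely, choose $b$ with $k_b=\lambda(G)$, and choose $n-\lambda(G)$
coordinates onto which $\cA_b$ projects bijectively. Measuring these
qubits in the basis $b$ determines the whole label, and so leaves a
product state. Theorems \ref{thm:main} and \ref{thm:pauli} complete the
proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:second}}
Put $k=\lfloor k_*-\eps\rfloor$ and $p=\Pr[k_b=k]$, and let $Q$ be the
number of bases $b$ with $k_b=k$. By (\ref{eq:law}),
\[
\E Q=3^np=\Omega(2^{\eps k}).
\]
We show that $\E Q^2\le(1+o(1))(\E Q)^2$. The lemma then follows from
Chebyshev's inequality.

Let $p_N(r)$ be the probability that a uniform symmetric $N\times N$
matrix over $\F$ has corank $r$. By \cite{Mac69}, a symmetric
$m\times m$ matrix is invertible with probability
$\gamma_m=\prod_{i=1}^{\lceil m/2\rceil}(1-2^{1-2i})$. By Euler's
identity, this tends to $\prod_{i\ge1}(1+2^{-i})^{-1}$. Choosing the
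kernel first, we find for $r\le N$ that
\[
p_N(r)=c_r\,\gamma_{N-r}\,2^{-r(r+1)/2}\prod_{i=N-r+1}^N(1-2^{-i})
\le4\cdot2^{-r(r+1)/2}.
\]
Comparing with (\ref{eq:law}), we have $p_N(k)=(1+o(1))p$ uniformly for
$N\ge2k$.

\begin{claim}\label{clm:pair}
If $b$ and $b'$ differ in $j$ places, then
\[
\Pr[k_{b'}=k\mid k_b=k]\le p_{j-k}(k)
+16\sum_{0\le r\le\min(j,k-1)}2^{-(k-r)(j-r)-r(r+1)/2},
\]
where the first term is zero if $j<2k$.
\end{claim}
\begin{proof}
Write $\Lambda=\Lambda_b$ and $\Lambda'=\Lambda_{b'}$, so that
$\Lambda\cap\Lambda'$ has codimension $j$ in $\Lambda$. Given $k_b=k$,
the space $K=L\cap\Lambda$ is a uniform $k$-dimensional subspace of
$\Lambda$. Let $r=k-\dim(K\cap\Lambda')$, so $0\le r\le\min(j,k)$. The
probability of a given value of $r$ is at most the expected number of
$(k-r)$-dimensional subspaces of $K$ inside $\Lambda'$. This is at most
$4\cdot2^{r(k-r)}2^{-j(k-r)}$.

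Now fix $K$ and pass to the symplectic space $K^\perp/K$. It contains
the Lagrangians
\[
\bar L=L/K,\qquad\bar\Lambda=\Lambda/K,\qquad
\bar\Lambda'=((\Lambda'\cap K^\perp)+K)/K,
\]
and $\bar L$ is uniform among those transversal to $\bar\Lambda$. The
natural map $L\cap\Lambda'\to\bar L\cap\bar\Lambda'$ is onto with kernel
$K\cap\Lambda'$. So $k_{b'}=k$ exactly when
$\dim(\bar L\cap\bar\Lambda')=r$. Also
$\bar\Lambda\cap\bar\Lambda'=((\Lambda\cap\Lambda')+K)/K$, which has
codimension $N=j-r$ in $\bar\Lambda$.

Choose a symplectic basis $e_i,f_i$ in which $\bar\Lambda$ is spanned by
the $f_i$, and $\bar\Lambda'$ is spanned by $e_1,\ldots,e_N$ and the
$f_i$ with $i>N$. Then $\bar L=\{(x,Ax)\}$ for a uniform symmetric
matrix $A$, and $\dim(\bar L\cap\bar\Lambda')$ is the corank of the
leading $N\times N$ block of $A$. This equals $r$ with probability
$p_{j-r}(r)$. Summing over $r$ proves the claim.
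\end{proof}

Suppose first that $j\ge3k$. The first term in Claim \ref{clm:pair} is
$(1+o(1))p$. In the sum, write $a=k-r\ge1$. Then $j-r\ge2k$ and
$r(r+1)/2\ge k(k+1)/2-ak$, so the summand is at most
$2^{-ak}2^{-k(k+1)/2}$. Hence the sum is $o(p)$.

Suppose next that $j<3k$. For every $r\le\min(j,k)$ we have
\[
(k-r)(j-r)+r^2/2\ge j^2/32 .
\]
This is clear if $r\ge j/4$. Otherwise $k-r\ge j/12$ and $j-r\ge3j/4$.
So the conditional probability is $O(k2^{-j^2/32})$. There are at most
$(2n)^j$ bases at distance $j$ from $b$, and therefore
\[
\E[Q\mid k_b=k]\le(1+o(1))\E Q+O(k)\sum_{j\ge0}(2n)^j2^{-j^2/32}
=(1+o(1))\E Q+2^{O(\log^2n)} .
\]
The last term is $o(\E Q)$. Since $\E Q^2=\E Q\cdot\E[Q\mid k_b=k]$,
the proof is complete.

\end{document}
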